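\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tc}{t_{\mathrm{cr}}}
\newcommand{\gc}{g_{\mathrm{cr}}}
\newcommand{\uc}{u_{\mathrm{cr}}}
\newcommand{\SF}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Block Sizes and Liouville Quantum Duality:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the size laws obtained by Duplantier and Guitter for block-weighted planar maps at the dual critical point. These are the law of the root block size at fixed total size, the law of the total size at fixed root block size, and the universal ratio of partition functions, together with their agreement with dual Liouville quantum gravity. All of them follow from one uniform estimate, which comes from Lagrange inversion and dominated convergence on a single circle. The circle lies inside the disc of convergence, so that no generating function is continued analytically. No transfer theorem, local limit theorem or large deviation bound is assumed.
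\end{abstract}

\section{Introduction}

Planar maps with a weight $u$ per block have a phase transition, as shown by Fleurat and Salvy \cite{FS24}. Below a value $\uc$, one block carries a positive fraction of the map, while above it all blocks are small. Duplantier and Guitter \cite{DG25} related the exponents at $u=\uc$ to the \emph{dual} branch of Liouville quantum gravity (LQG), in which the area measure is made of atoms \cite{D09,DS09,BJRV}. In \cite{DG26} they went from exponents to laws. They found the asymptotic distribution of the size $k$ of the root block given the total size $n$, that of $n$ given $k$, and a universal ratio of partition functions, and they matched these with the atomic Liouville measure. This is the result that we reprove, as Theorem~\ref{thm} below.

The derivation in \cite{DG26} works in the variable $g$ conjugate to $n$. It inverts a singular expansion, treats the numerator of each law by a Hankel contour, and treats each normalization by singularity analysis. Both steps need a continuation of the generating function of maps beyond its disc of convergence, which is left implicit there. For quadrangulations, Bouttier, Guitter and Manet \cite{BGM} give a fully justified contour analysis, based on a rational parametrization. One can also appeal to the general theory of critical compositions \cite{BFSS,BKW,St}, after first finding the behavior of the inner series. The analytic version of that theory again requires a continuation. The probabilistic version \cite{St} rests on Gnedenko's local limit theorem and on local estimates for randomly stopped sums.

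Here we work in the variable $t$ conjugate to $k$, and integrate over one circle, at distance of order $n^{-1/\alpha}$ \emph{inside} the disc of convergence. On this circle, $n$ and $k$ enter through two separate factors. The first converges in $L^1$, and the second has constant modulus, exponentially small in $k/n^{1/\alpha}$. One application of dominated convergence therefore gives an estimate, Eq.~\eqref{eq:key}, which holds for all $k$ at once and can be summed over $k$. The normalizations then need no analysis of their own.

The ingredients are classical. Lagrange inversion is used for cores of maps in \cite{BFSS}, and is the hitting time formula for the Galton--Watson block trees of \cite{AB,FS24}. Dominated convergence in a Fourier integral is the usual proof of Gnedenko's theorem \cite[Thm.~4.2.1]{IL}. Shrinking the circle to gain an exponential factor is the idea of a bound of Janson \cite[Lemma~2.1]{J} for finite variance; see \cite{CK,K} for bounds in the stable case. Our contribution is to obtain the limit and the bound from the same integral, and to show that this suffices for the whole theorem. The multifractal predictions of \cite{DG26} are a separate matter and are not discussed.

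\medskip
The plan is the following. Section~\ref{sec:gen} defines the model, states the theorem and proves the uniform estimate. Section~\ref{sec:k} deduces the laws of the root block size and the ratio of partition functions, and Section~\ref{sec:n} the law of the total size. Section~\ref{sec:lqg} makes the comparison with LQG. Appendix~\ref{app:S} evaluates the limiting integral, and Appendix~\ref{app:other} covers the two other block decompositions of \cite{DG26}.

\section{Block-weighted maps and the dual critical point}
\label{sec:gen}

\subsection{Substitution relation and size laws}

Let $B(t)=1+\sum_{k\ge1}b_kt^k$, with $b_k\ge0$, count rooted maps consisting of one block. As in \cite[Sec.~2.1]{DG26}, we assume that, for some $1<\alpha<2$ and $\tc,K_B>0$,
\begin{equation}
a_k:=b_k\tc^k\sim c\,k^{-1-\alpha},\qquad c=\frac{K_B\,\tc^\alpha}{\Gamma(-\alpha)} .
\label{eq:hyp}
\end{equation}
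A map is a root block of some size $k$ carrying $2k$ possibly empty maps. With a weight $u$ per block, the generating function of maps thus satisfies $M(g)=1+u[B(gM(g)^2)-1]$. We take $u=\uc:=1/(1-B(\tc)+2\tc B'(\tc))$, the \emph{dual critical point}. The series $t(g):=gM(g)^2$ then obeys
\begin{equation}
t=g\,\Phi(t),\qquad \Phi(t)=H(B(t)-1),\qquad \tc\Phi'(\tc)=\Phi(\tc),
\label{eq:subst}
\end{equation}
where $H(v)=(1+\uc v)^2$ and the last equality restates the definition of $\uc$. About $H$ we shall only use that
\begin{equation}
\begin{gathered}
H\text{ has nonnegative coefficients},\quad H(0)>0,\quad H'(0)>0,\\
\text{and its radius of convergence exceeds }B(\tc)-1 .
\end{gathered}
\label{eq:H}
\end{equation}
Set $\gc=\tc/\Phi(\tc)$, and normalize by $\varphi(s)=\Phi(\tc s)/\Phi(\tc)$ and $T(z)=t(\gc z)/\tc$, so that
\begin{equation}
T=z\,\varphi(T),\qquad \varphi(1)=\varphi'(1)=1 .
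\label{eq:T}
\end{equation}
The coefficients of $\varphi$ are nonnegative, and positive from some rank on. Our basic quantity is
\[
q(k,n):=[z^n]T(z)^k=\gc^n\,\tc^{-k}\,[g^n]t(g)^k .
\]

Following \cite{DG26}, mark $p\ge1$ distinct edges of the root block, the root edge included. The partition functions of single blocks of size $k$ and of maps of size $n$ are
\begin{equation}
Z^{(p)}_k=b_k\prod_{j=1}^{p-1}(2k-j),\qquad
\widetilde Z^{(p)}_n=\gc^{-n}\sum_{k\ge1}\tc^kZ^{(p)}_k\,q(k,n).
\label{eq:Z}
\end{equation}
Let $X^{(p)}_n$ be the root block size of such a map of size $n$. Let $Y_k$ be the size of a map with root block size $k$, drawn with an extra weight $\gc$ per unit of size. Their laws are
\begin{equation}
\Pr(X^{(p)}_n=k)=\frac{\tc^kZ^{(p)}_k\,q(k,n)}{\gc^n\widetilde Z^{(p)}_n},\qquad
\Pr(Y_k=n)=\frac{q(k,n)}{T(1)^k},
\label{eq:laws}
\end{equation}
and we shall see in Section~\ref{sec:n} that $T(1)=1$. The limits involve one constant and one Wright function:
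\begin{equation}
D=\frac1{\tc}\left(\frac{\tc B'(\tc)}{K_B}\right)^{1/\alpha},\qquad
\SF(x)=\sum_{m\ge1}\frac{(-x)^m}{m!\,\Gamma(-m/\alpha)} .
\label{eq:DS}
\end{equation}

\begin{thm}[Duplantier and Guitter \cite{DG26}]
\label{thm}
Assume \eqref{eq:hyp}--\eqref{eq:H}. Fix $x,y,\lambda>0$ and an integer $p\ge2$, and put $\beta=p-1-\alpha$.
\begin{enumerate}[label=(\alph*)]
\item As $n\to\infty$, we have $\Pr(X^{(1)}_n=k)\to k\,b_k\tc^{k-1}/B'(\tc)$ for each $k\ge1$, and
\[
n\Pr\big(X^{(1)}_n=\lfloor xn^{1/\alpha}\rfloor\big)\to
\tau(x):=\frac{\alpha^3\,\Gamma(2-1/\alpha)}{\Gamma(2-\alpha)}\,\frac{\SF(Dx)}{(Dx)^{1+\alpha}} .
\]
\item As $n\to\infty$,
\[
n^{1/\alpha}\Pr\big(X^{(p)}_n=\lfloor xn^{1/\alpha}\rfloor\big)\to
\sigma_p(x):=\frac{\Gamma(\beta/\alpha)}{\Gamma(\beta)}\,D\,(Dx)^{\beta-1}\SF(Dx),
\]
and $\sigma_p$ is a probability density. For $p=2$, the prefactor equals $\alpha\Gamma(1/\alpha)/\Gamma(2-\alpha)$.
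\item As $n,k\to\infty$,
\[
\frac{\gc^n\widetilde Z^{(p)}_n}{\tc^kZ^{(p)}_k}\sim
\mathcal R^{(p)}(n,k):=\frac kn\left(\frac{n^{1/\alpha}}{Dk}\right)^{\beta}\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)} .
\]
\item As $k\to\infty$,
\[
k^\alpha\Pr\big(Y_k=\lfloor yk^\alpha\rfloor\big)\to\wp(y):=\frac{\SF(Dy^{-1/\alpha})}{y},\qquad
\E\,e^{-\lambda Y_k/k^\alpha}\to e^{-D\lambda^{1/\alpha}},
\]
and $\wp$ is the probability density with Laplace transform $e^{-D\lambda^{1/\alpha}}$.
\item Let $A$ and $A'$ be the direct and dual Liouville areas of Section~\ref{sec:lqg}. Given $A$, the variable $A'/A^\alpha$ has density $\wp$. The ratio of the dual to the direct Liouville partition function, with $p\ge3$ punctures, is $\mathcal R^{(p)}(A',A)$.
\end{enumerate}
\end{thm}

Below, complex powers are principal values, and $C$ denotes constants independent of $n$ and $k$.

\subsection{Expansion inside the disc of convergence}

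We first check that \eqref{eq:hyp} gives the usual expansion of $B$, as $s\to1$ with $|s|\le1$:
\begin{equation}
B(\tc s)=B(\tc)-\tc B'(\tc)(1-s)+K_B\tc^\alpha(1-s)^\alpha+o(|1-s|^\alpha).
\label{eq:B}
\end{equation}
Since $[s^k](1-s)^\alpha\sim k^{-1-\alpha}/\Gamma(-\alpha)$, the series $B(\tc s)-K_B\tc^\alpha(1-s)^\alpha$ has coefficients $r_k=o(k^{-1-\alpha})$. With $\eta=|1-s|$, the identity $s^k-1+k(1-s)=(1-s)\sum_{j<k}(1-s^j)$ bounds its first order Taylor remainder at $s=1$ by $\sum_k|r_k|\min(2k\eta,k^2\eta^2)$. Splitting this sum at $k=1/\eta$ shows that it is $o(\eta^\alpha)$, which is \eqref{eq:B}.

As $H$ is analytic at $B(\tc)-1$ and $\varphi'(1)=1$, we have
\[
\varphi(s)=1+\frac{B(\tc s)-B(\tc)}{\tc B'(\tc)}+O(|1-s|^2)=s+D^{-\alpha}(1-s)^\alpha+o(|1-s|^\alpha).
\]
Hence the function $F(w):=e^w\varphi(e^{-w})$, which is continuous for $\Re w\ge0$, satisfies there
\begin{equation}
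F(w)=1+(w/D)^\alpha+o(|w|^\alpha),\qquad w\to0 .
\label{eq:F}
\end{equation}

\subsection{A uniform estimate}

Let us set
\[
N=n^{1/\alpha}/D,\qquad \xi=k/N,\qquad \zeta=1+\ii r\quad(r\in\mathbb R),
\]
and take $n$ large enough that $N\ge1$. Lagrange inversion \cite[App.~A.6]{FSbook} applied to \eqref{eq:T} gives $n\,q(k,n)=k\,[s^{n-k}]\varphi(s)^n$. By Cauchy's formula on the circle $s=e^{-\zeta/N}$,
\begin{equation}
n\,q(k,n)=\frac{\xi}{2\pi}\int_{-\pi N}^{\pi N}F(\zeta/N)^n\,e^{-\xi\zeta}\,dr .
\label{eq:cauchy}
\end{equation}
For fixed $r$, Eq.~\eqref{eq:F} gives $F(\zeta/N)^n=(1+\zeta^\alpha/n+o(1/n))^n\to e^{\zeta^\alpha}$.

To dominate this convergence, consider $G(w)=(|F(w)|-1)/|w|^\alpha$ on the rectangle $0\le\Re w\le1$, $|\Im w|\le\pi$, with the origin removed. It is bounded, by \eqref{eq:F} and continuity. Moreover, there is an $\varepsilon>0$ such that
\begin{equation}
G(w)\le-\varepsilon\quad\text{whenever}\quad\Re w\le\varepsilon|w| .
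\label{eq:G}
\end{equation}
Otherwise we could find points $w_j$, converging to some $\ii\theta$, with $\Re w_j/|w_j|\to0$ and $\liminf G(w_j)\ge0$. If $\theta\ne0$, this gives $|\varphi(e^{-\ii\theta})|\ge1$, which is impossible because $\varphi$ has two consecutive positive coefficients. If $\theta=0$, then \eqref{eq:F} gives $G(w_j)\to D^{-\alpha}\cos(\pi\alpha/2)<0$, again a contradiction.

Now \eqref{eq:G} applies to $w=\zeta/N$ as soon as $|\zeta|\ge1/\varepsilon$. Using $|F|\le e^{|F|-1}$, and the boundedness of $G$ for the remaining $\zeta$, we get
\[
|F(\zeta/N)|^n\le\exp\big(D^\alpha G(\zeta/N)|\zeta|^\alpha\big)\le C\exp\big(-\varepsilon D^\alpha|\zeta|^\alpha\big),\qquad|r|\le\pi N .
\]
By dominated convergence,
\[
\delta_n:=\frac1{2\pi}\int_{\mathbb R}\Big|F(\zeta/N)^n\,\mathbf 1_{|r|\le\pi N}-e^{\zeta^\alpha}\Big|\,dr\longrightarrow0 .
\]
This quantity does not depend on $k$, and $|e^{-\xi\zeta}|=e^{-\xi}$. So \eqref{eq:cauchy} yields, \emph{for all $k\ge1$},
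\begin{equation}
\boxed{\;\big|\,n\,q(k,n)-\xi h(\xi)\,\big|\le\delta_n\,\xi e^{-\xi},\qquad
h(\xi):=\frac1{2\pi}\int_{\mathbb R}e^{\zeta^\alpha-\xi\zeta}\,dr.\;}
\label{eq:key}
\end{equation}
The function $h$ is continuous and $O(e^{-\xi})$ on $[0,\infty)$. In particular,
\begin{equation}
n\,q(k,n)\le C\,\xi e^{-\xi}\qquad\text{for all }k,n\ge1,
\label{eq:bound}
\end{equation}
where the finitely many $n$ with $N<1$ are covered because $q(k,n)=0$ for $k>n$. Finally, Hankel's formula for $1/\Gamma$ gives (see Appendix~\ref{app:S})
\begin{equation}
\xi h(\xi)=\SF(\xi),\qquad h(0)=\frac1{\alpha\Gamma(1-1/\alpha)},\qquad
\int_0^\infty\xi^{\beta-1}\SF(\xi)\,d\xi=\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)},
\label{eq:h}
\end{equation}
the last identity being valid for all $\beta>-1$, $\beta\ne0$.

\section{Law of the root block size when the total size is fixed}
\label{sec:k}

\subsection{One marked edge}

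By \eqref{eq:key} and \eqref{eq:bound}, the quantity $nNq(k,n)$ is at most $Ck$, and tends to $k\,h(0)$ for fixed $k$. Since $\sum_kka_k=\tc B'(\tc)$ is finite, dominated convergence gives
\begin{equation}
nN\,\gc^n\widetilde Z^{(1)}_n=\sum_{k\ge1}a_k\,nNq(k,n)\longrightarrow h(0)\,\tc B'(\tc).
\label{eq:Z1}
\end{equation}
Dividing the $k$-th term by the sum, we obtain $\Pr(X^{(1)}_n=k)\to ka_k/(\tc B'(\tc))$.

For $k=\lfloor xn^{1/\alpha}\rfloor$ instead, we have $nq(k,n)\to\SF(Dx)$ and $nNa_k\to c\,x^{-1-\alpha}/D$. As $c/(\tc B'(\tc))=D^{-\alpha}/\Gamma(-\alpha)$, it follows that
\[
n\Pr(X^{(1)}_n=k)=\frac{nNa_k\cdot nq(k,n)}{nN\gc^n\widetilde Z^{(1)}_n}
\longrightarrow\frac{\alpha\Gamma(1-1/\alpha)}{\Gamma(-\alpha)}\,\frac{\SF(Dx)}{(Dx)^{1+\alpha}}=\tau(x).
\]
This proves (a).

\subsection{Several marked edges}

For $p\ge2$ we have $\beta=p-1-\alpha>-1$, and $f_k:=\tc^kZ^{(p)}_k/(2^{p-1}c)\sim k^{\beta-1}$ by \eqref{eq:hyp}. Introduce the step function
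\[
I_n(v)=N^{1-\beta}f_k\,nq(k,n),\qquad k=\lceil vN\rceil,\quad v>0 .
\]
By \eqref{eq:key}, it tends to $v^{\beta-1}\SF(v)$. By \eqref{eq:bound}, and since $v\le k/N\le v+1$, it is at most $C(v^\beta+(v+1)^\beta)e^{-v}$, which is integrable. Hence
\begin{equation}
nN^{-\beta}\sum_{k\ge1}f_k\,q(k,n)=\int_0^\infty I_n(v)\,dv\longrightarrow\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)} .
\label{eq:Zp}
\end{equation}
For $k=\lfloor xn^{1/\alpha}\rfloor$, we have $k/N\to Dx$, so that
\[
n^{1/\alpha}\Pr(X^{(p)}_n=k)=D\,\frac{N^{1-\beta}f_k\,nq(k,n)}{\int_0^\infty I_n(v)\,dv}\longrightarrow\sigma_p(x).
\]
The limit is nonnegative, and has integral $1$ by \eqref{eq:h}. This proves (b).

\begin{rem}
By Scheff\'e's lemma, $X^{(2)}_n/n^{1/\alpha}$ converges in law to the density $\sigma_2$. Suppose that the distance between the two marked edges in a single block of size $k$, divided by $k^{1/d}$, converges in law to a density $\rho_0$, and that the attached maps create no shortcuts. Conditioning on $X^{(2)}_n$, we see that this distance in a map of size $n$, divided by $n^{1/(\alpha d)}$, converges in law to the density $\ell\mapsto\int_0^\infty\sigma_2(x)\,x^{-1/d}\rho_0(\ell x^{-1/d})\,dx$. This is the convolution relation of \cite[Sec.~5.1]{DG26}, in the sense of weak convergence.
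\end{rem}

\subsection{Ratio of partition functions}

Dividing \eqref{eq:Zp} by $f_k\sim k^{\beta-1}$ gives (c) at once:
\[
\frac{\gc^n\widetilde Z^{(p)}_n}{\tc^kZ^{(p)}_k}=\frac{\sum_jf_j\,q(j,n)}{f_k}
\sim\frac kn\Big(\frac Nk\Big)^\beta\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)}=\mathcal R^{(p)}(n,k).
\]

\subsection{An example: quadrangulations}

For quadrangulations decomposed into simple blocks, one has $\alpha=3/2$, $\tc=4/27$, $B(\tc)=4/3$ and $B'(\tc)=K_B=3$ \cite{FS24,DG26}. Thus $\uc=9/5$, $\gc=25/432$ and $D=3/2^{2/3}$, and \eqref{eq:Z1} becomes
\[
\widetilde Z^{(1)}_n\sim\frac{2^{7/3}}{9\,\Gamma(1/3)}\Big(\frac{432}{25}\Big)^nn^{-5/3}.
\]
This agrees with the saddle-point computation of \cite{BGM}.

\section{Law of the total size when the root block size is fixed}
\label{sec:n}

We begin with the normalization in \eqref{eq:laws}. The series $T_0=0$, $T_{m+1}=z\varphi(T_m)$ increase coefficientwise to $T$ and satisfy $T_m(1)\le1$. Therefore $T(1)\le1$ and $T(1)=\varphi(T(1))$. Strict convexity and $\varphi(1)=\varphi'(1)=1$ give $\varphi(s)>s$ on $[0,1)$. Hence $T(1)=1$, and $\Pr(Y_k=n)=q(k,n)$.

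Write $T(e^{-\lambda})=e^{-w(\lambda)}$, so that $w(\lambda)\downarrow0$ as $\lambda\downarrow0$. Equation \eqref{eq:T} reads $F(w(\lambda))=e^\lambda$, and \eqref{eq:F} then gives $w(\lambda)\sim D\lambda^{1/\alpha}$. Consequently,
\begin{equation}
\E\,e^{-\lambda Y_k/k^\alpha}=e^{-k\,w(\lambda/k^\alpha)}\longrightarrow e^{-D\lambda^{1/\alpha}} .
\label{eq:lap}
\end{equation}

For the local law, let $k\to\infty$ with $n/k^\alpha\to y$. Then $\xi\to Dy^{-1/\alpha}$, and \eqref{eq:key} gives
\[
k^\alpha q(k,n)=(\xi/D)^\alpha\,nq(k,n)\longrightarrow\wp(y).
\]
By \eqref{eq:bound}, the left-hand side is bounded uniformly in $k$ and $n$. The expectation in \eqref{eq:lap} is the integral over $y>0$ of $k^\alpha q(k,n)e^{-\lambda n/k^\alpha}$ with $n=\lceil yk^\alpha\rceil$. Dominated convergence thus yields
\begin{equation}
\int_0^\infty e^{-\lambda y}\wp(y)\,dy=e^{-D\lambda^{1/\alpha}},
\label{eq:pollard}
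\end{equation}
so that we recover Pollard's formula \cite{P}. Letting $\lambda\downarrow0$ shows that $\wp$ has mass $1$. This proves (d).

\section{Comparison with dual Liouville quantum gravity}
\label{sec:lqg}

The two computations below are those of \cite[Sec.~7]{DG26}. They need only \eqref{eq:pollard} and \eqref{eq:h}.

\subsection{The atomic measure}

Let $\mu_\gamma$ be the Liouville measure with $\gamma=2/\sqrt\alpha$, and put $\gamma'=4/\gamma$. Given $\mu_\gamma$, let $(z_i,\eta_i)$ be the points of a Poisson process of intensity $\mu_\gamma(dz)\,\eta^{-1-1/\alpha}d\eta$, with $\eta>0$. The dual measure \cite{D09,DS09,BJRV}, normalized as in \cite{DG26}, is
\[
\mu_{\gamma'}=\kappa^\alpha\sum_i\eta_i\,\delta_{z_i},\qquad\kappa=\frac{D}{\alpha\Gamma(1-1/\alpha)} .
\]
Let $A\in(0,\infty)$ and $A'$ be the masses of a Borel set for $\mu_\gamma$ and $\mu_{\gamma'}$. The exponential formula for Poisson processes gives
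\[
\E\big[e^{-\lambda A'}\,\big|\,\mu_\gamma\big]
=\exp\Big(-A\int_0^\infty\big(1-e^{-\lambda\kappa^\alpha\eta}\big)\frac{d\eta}{\eta^{1+1/\alpha}}\Big)=e^{-DA\lambda^{1/\alpha}} .
\]
By \eqref{eq:pollard}, the conditional density of $A'/A^\alpha$ is $\wp$. Equivalently, that of $A'$ is $\SF(DA/A'^{1/\alpha})/A'$.

\subsection{Partition functions with punctures}

On the sphere, with $p\ge3$ punctures of parameter $\gamma$, the Liouville partition function at cosmological constant $\lambda$ is proportional to $\lambda^{-(p-1-4/\gamma^2)}=\lambda^{-\beta}$ \cite[Thm.~3.4]{DKRV}. At fixed area it is therefore $\mathcal Z(A)=\mathcal Z(1)A^{\beta-1}$. The dual partition function is by definition the integral of $\mathcal Z(A)$ against the conditional density of $A'$. By \eqref{eq:h},
\[
\widetilde{\mathcal Z}(A')=\frac{\mathcal Z(1)}{A'}\int_0^\infty A^{\beta-1}\SF\Big(\frac{DA}{A'^{1/\alpha}}\Big)dA
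=\frac{\mathcal Z(1)}{A'}\Big(\frac{A'^{1/\alpha}}{D}\Big)^\beta\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)} .
\]
Thus $\widetilde{\mathcal Z}(A')/\mathcal Z(A)=\mathcal R^{(p)}(A',A)$. This proves (e) and completes the proof of Theorem~\ref{thm}. The same computation applies to $p=2$ with the weight $\mathcal Z(A)\propto A^{-\alpha}$.

\appendix

\section{The function $\SF$}
\label{app:S}

We prove \eqref{eq:h}. The map $\zeta\mapsto\omega=\zeta^\alpha$ sends the line $\Re\zeta=1$ to a curve which goes around the negative real axis, with asymptotic directions $\pm\pi\alpha/2$ in the left half-plane. (This change of variable underlies Zolotarev's duality between stable laws \cite{Z}.) Hankel's formula $1/\Gamma(z)=\frac1{2\pi\ii}\int e^\omega\omega^{-z}d\omega$ holds on such a curve, so for every real $\beta$,
\begin{equation}
\frac1{2\pi}\int_{\mathbb R}e^{\zeta^\alpha}\zeta^{-\beta-1}\,dr=\frac1{\alpha\,\Gamma(1+\beta/\alpha)} .
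\label{eq:hankel}
\end{equation}
Since $\alpha>1$, the function $|e^{\zeta^\alpha}|\,e^{\xi|\zeta|}$ is integrable in $r$. We may therefore expand $e^{-\xi\zeta}$ in the definition of $h$ and apply \eqref{eq:hankel} with $\beta=-m$:
\[
h(\xi)=\sum_{m\ge1}\frac{(-\xi)^{m-1}}{(m-1)!\;\alpha\,\Gamma(1-m/\alpha)} .
\]
This gives $h(0)$, and also $\xi h(\xi)=\SF(\xi)$ because $\alpha\Gamma(1-m/\alpha)=-m\Gamma(-m/\alpha)$. For $\beta>-1$ and $\beta\neq0$, we have $\int_0^\infty\xi^\beta e^{-\xi\zeta}d\xi=\Gamma(\beta+1)\zeta^{-\beta-1}$. Fubini's theorem and \eqref{eq:hankel} then give
\[
\int_0^\infty\xi^\beta h(\xi)\,d\xi=\frac{\Gamma(\beta+1)}{\alpha\,\Gamma(1+\beta/\alpha)}=\frac{\Gamma(\beta)}{\Gamma(\beta/\alpha)} .
\]

\section{Bicubic maps and trees of quartic maps}
\label{app:other}

The two other models of \cite{DG26} are also of the form \eqref{eq:subst}--\eqref{eq:H}, with $\alpha=3/2$. We take the data on their series $B$ from that paper.

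For bicubic maps decomposed into $3$-connected blocks, $H(v)=(1+\uc v)^3$ with $\uc=68/43$, and $D=17/(5\cdot2^{2/3})$.

For the trees of quartic maps of Das, Dhar, Sengupta and Wadia \cite{DDSW}, the relations are $M=B(t)/(1-uM)$ and $t=g/(1-uM)^2$. They give $1/(1-uM)=\mathrm{Cat}(uB(t))$, where $\mathrm{Cat}$ is the Catalan series. Hence $H(v)=\mathrm{Cat}(\uc(1+v))^2$ with $\uc=9/64$. Condition \eqref{eq:H} holds because $\uc B(\tc)=3/16<1/4$, and $D=2^{-2/3}$. Here we mark edges of the root block before other blocks are attached to it, so that the weights are those of \eqref{eq:Z}.

Theorem~\ref{thm} thus applies to both models. The constant \eqref{eq:DS} does not involve $H$, which explains why the same expression for $D$ was found in all three cases in \cite{DG26}.

\end{document}
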